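\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\R}{\mathbf{R}}

\title[Global Regularity]{Global regularity for axi-symmetric solutions of the 3D Navier-Stokes-$\alpha$ models with weak filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study the 3D Navier-Stokes-$\alpha$ equations with dissipation $(-\Delta)^s$ and a filter that gains $2\beta$ derivatives. Their energy is supercritical when $2s+\beta<5/2$. We prove that axi-symmetric solutions with arbitrarily large swirl are globally regular if $1/2\le s\le 1$, $\beta>0$ and $2s+\beta\geq 2$. For the usual viscosity, every filter of positive order therefore prevents blowup. In that case we show that a gain of a logarithm to any power above $5/4$ is already enough.
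\end{abstract}
\maketitle

\section{Introduction and Main Result}
The Navier-Stokes-$\alpha$ equations, also called the Lagrangian averaged Navier-Stokes or viscous Camassa-Holm equations \cite{HMR,FHT}, describe an incompressible fluid whose vorticity is carried by a filtered velocity:
\begin{equation}\label{model}
\begin{gathered}
\bv_t+\omega\times\bu=-\nabla p-\nu\Lambda^{2s}\bv,\qquad \nabla\cdot\bv=0,\\
\omega=\nabla\times\bv,\qquad \bu=K\bv .
\end{gathered}
\end{equation}
Here $x\in\R^3$, $\nu>0$ and $\Lambda=(-\Delta)^{1/2}$. We allow the filter $K$ to be any average of Gaussian filters. Thus $K$ and its symbol $k(|\xi|)$ are given by
\begin{equation}\label{filter}
K=\int e^{\tau\Delta}\,d\mu(\tau),\qquad k(\lambda)=\int e^{-\tau\lambda^2}d\mu(\tau),
\end{equation}
where $\mu$ is a probability measure on $[0,\infty)$. By Bernstein's theorem on completely monotone functions, this class contains the symbols
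\begin{equation}\label{examples}
\frac1{1+(\alpha\lambda)^{2\beta}}\quad(0<\beta\le1),\qquad \frac1{(1+\alpha^2\lambda^2)^{\beta}},\qquad \frac1{\ln^{\gamma}(e+\alpha^2\lambda^2)},
\end{equation}
with $\alpha,\beta,\gamma>0$. The first symbol gives the family introduced by Olson and Titi \cite{OT}. The classical Navier-Stokes-$\alpha$ model has $s=\beta=1$, and the Navier-Stokes equations have $s=1$, $K=I$.

At small scales a filter of order $2\beta$ acts like $\Lambda^{-2\beta}$, and the corresponding scaling of \eqref{model} is
\begin{equation}\label{scaling}
\bv(x,t)\to\lambda^{2s+2\beta-1}\bv(\lambda x,\lambda^{2s}t).
\end{equation}
Testing \eqref{model} with $\bu$ gives the energy identity
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\int k(|\xi|)|\hat\bv|^2d\xi+\nu\int k(|\xi|)|\xi|^{2s}|\hat\bv|^2d\xi=0 .
\end{equation}
In dimension $d$ this energy is critical for \eqref{scaling} when $2s+\beta=1+d/2$. The global regularity results for large data in 3D \cite{Lions,FHT,OT,GLT} accordingly stop at the line $2s+\beta=5/2$. For the usual viscosity they require the filter to gain a full derivative. Regularity for weaker filters is an open problem. To our knowledge it has also been open for axi-symmetric flows with swirl, which are the subject of this paper.

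Axi-symmetric solutions have a second {\em a priori} bound. The circulation $\Gamma=rv^\theta$ obeys the maximum principle
\begin{equation}\label{max}
\|\Gamma(t)\|_{L^\infty}\le\|\Gamma_0\|_{L^\infty},
\end{equation}
and this bound is subcritical for \eqref{scaling} as soon as $s+\beta>1$. We use it to prove the following theorem.

\begin{thm}\label{main}
Assume one of the following two conditions.
\begin{itemize}
\item[(i)] $\frac12\le s\le1$, and $k(\lambda)\le C(1+\lambda)^{-2\beta}$ with $\beta>0$ and $2s+\beta\ge2$.
\item[(ii)] $s=1$, and $k(\lambda)\le C\ln^{-\gamma}(e+\lambda)$ with $\gamma>\frac54$.
\end{itemize}
Let $N\ge4$ be an integer, and let $\bv_0\in H^N(\R^3)$ be axi-symmetric and divergence-free, with $rv_0^\theta\in L^\infty$. Then \eqref{model} has a unique solution $\bv\in C([0,\infty);H^N(\R^3))$ with initial value $\bv_0$.
\end{thm}

There is no smallness assumption on the data, and $\nu$ and $\alpha$ may be arbitrarily small. For $s=1$ the theorem lowers the required gain from one derivative to a power of a logarithm. For the classical filter $\beta=1$ it lowers the required dissipation from $s\ge3/4$ to $s\ge1/2$. In the square $0\le s,\beta\le1$, it covers every model whose energy would be critical or subcritical in {\em two} dimensions, except for the Navier-Stokes equations themselves. We do not settle that case, or the problem without symmetry.

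The main idea comes from Hou, Liu and Wang \cite{HLW}, who studied axi-symmetric models with strengthened convection. They used the Hardy inequality to turn a subcritical bound on the circulation into control of the nonlinearity by the viscosity. Where this did not suffice, they combined it with the supercritical energy estimate.

For \eqref{model}, the bound \eqref{max} makes the filtered swirl $u^\theta$ less singular than $1/r$. It does not improve the swirl $v^\theta$, whose gradient enters the vortex stretching. We handle this term in two steps. First, the energy estimate and \eqref{max} together bound $v^\theta\be_\theta$ in $L^2_tH^s$. This is better than the energy alone gives, and it is where the condition $2s+\beta\ge2$ arises. We then interpolate between this bound and the Hardy inequality. In case (i) the result is a linear differential inequality for $\omega^r/r$ and $\omega^\theta/r$.

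Section \ref{derivation} contains the axi-symmetric form of the equations, a continuation criterion and a discussion of earlier work. Theorem \ref{main} is proved in Section \ref{proof}.

\section{Derivation of the equations and review of the literature}\label{derivation}
Replacing $\bv(x,t)$ by $\nu^{-1}\bv(x,t/\nu)$, we take $\nu=1$. In case (i) we may decrease $\beta$ so that $\beta\le1$. In case (ii) we set $\beta=0$. In both cases,
\begin{equation}\label{param}
k(\lambda)\le C(1+\lambda)^{-2\beta},\qquad 0\le\sigma:=1-s\le\frac\beta2\le\frac12 .
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(\R^3)$.

The vorticity satisfies
\begin{equation}\label{vort}
\omega_t+\bu\cdot\nabla\omega+\Lambda^{2s}\omega=\omega\cdot\nabla\bu ,
\end{equation}
and $K$ is a contraction on every $H^a$. Hence the usual energy method \cite[Chapter 3]{MB} gives a unique maximal solution $\bv\in C([0,T);H^N)$, whose $H^N$ norm is unbounded if $T<\infty$. We suppose throughout that $T<\infty$ and derive a contradiction. Constants $C$ may depend on $s$, $\mu$, $\bv_0$ and $T$. By \eqref{energy} and \eqref{param},
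\begin{equation}\label{ape}
\sup_{t<T}\int k(|\xi|)|\hat\bv|^2d\xi+\int_0^T\|\bu\|_{H^{1+\sigma}}^2dt\le C,
\end{equation}
since $1+\sigma\le s+\beta$.

It is enough to prove that
\begin{equation}\label{criterion}
\int_0^T\|\omega\|_{H^s}^2dt<\infty .
\end{equation}
To see this, let $n=N-1$. The nonlinear terms in the $H^n$ estimate for \eqref{vort} are bounded by a sum of integrals
\[
\int|\nabla^{i+1}\bu|\,|\nabla^{j-i}\omega|\,|\nabla^j\omega|\,dx,\qquad 0\le i\le j\le n .
\]
Recall that $\int|fgh|\,dx\le C\|f\|_{H^a}\|g\|_{H^b}\|h\|_{H^c}$ when $a,b,c\ge0$ and $a+b+c>3/2$. We use $(a,b,c)=(s+2\beta,0,s)$ if $i=0$, and $(2\beta,s,s)$ if $i\ge1$. In the latter case, interpolation gives $\|\omega\|_{H^i}\|\omega\|_{H^{n-i+s}}\le C\|\omega\|_{H^s}\|\omega\|_{H^n}$. So each integral is at most $C\|\omega\|_{H^s}\|\omega\|_{H^n}\|\omega\|_{H^{n+s}}$, and
\[
\frac d{dt}\|\omega\|_{H^n}^2\le C(1+\|\omega\|_{H^s}^2)\|\omega\|_{H^n}^2 .
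\]
Also $\frac d{dt}\|\bv\|\le\|\omega\|\|\bu\|_{L^\infty}\le C\|\omega\|_{H^1}^2$. Thus \eqref{criterion} bounds $\|\bv\|_{H^N}$ on $[0,T)$.

Let $r=\sqrt{x_1^2+x_2^2}$, $z=x_3$, and
\[
\be_r=\frac{(x_1,x_2,0)}r,\qquad \be_\theta=\frac{(-x_2,x_1,0)}r,\qquad \be_z=(0,0,1).
\]
By uniqueness the solution stays axi-symmetric, that is, its components in this frame depend only on $(r,z,t)$. We put
\[
\bw=v^\theta\be_\theta,\qquad \bb=u^r\be_r+u^z\be_z .
\]
The angular and meridional parts of an axi-symmetric field are its odd and even parts under reflection in a plane through the axis. They are therefore orthogonal in every $H^a$, and radial Fourier multipliers respect the splitting. In particular,
\[
\bu=\bb+K\bw,\qquad \omega=\omega^\theta\be_\theta+\nabla\times\bw .
\]
The angular component of \eqref{model} is
\begin{equation}\label{swirl}
v^\theta_t+\bu\cdot\nabla v^\theta+\frac{u^r}rv^\theta=-(\Lambda^{2s}\bw)\cdot\be_\theta .
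\end{equation}

Following \cite{HL,CFZ}, we divide the horizontal components by $r$:
\[
G=\frac{v^\theta}r,\quad U=\frac{u^\theta}r,\quad V=\frac{u^r}r,\quad J=\frac{\omega^r}r=-G_z,\quad \Omega=\frac{\omega^\theta}r .
\]
For an axi-symmetric scalar $f$, define $\mathcal Lf$ by $\Lambda^{2s}(x_jf)=x_j\mathcal Lf$, $j=1,2$. When $s=1$ we have $\mathcal L=-(\partial_r^2+\frac3r\partial_r+\partial_z^2)$. Viewed as complex numbers, the horizontal parts of $\omega$ and $\bu$ are $(J+i\Omega)(x_1+ix_2)$ and $(V+iU)(x_1+ix_2)$. When we insert them in \eqref{vort}, the two terms in which $\nabla$ falls on $x_1+ix_2$ cancel. Together with \eqref{swirl}, this gives
\begin{subequations}\label{system}
\begin{align}
G_t+\bu\cdot\nabla G+\mathcal LG&=-2VG,\label{Geq}\\
J_t+\bu\cdot\nabla J+\mathcal LJ&=(\nabla\times\bw)\cdot\nabla V,\label{Jeq}\\
\Omega_t+\bu\cdot\nabla\Omega+\mathcal L\Omega&=(\nabla\times\bw)\cdot\nabla U.\label{Oeq}
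\end{align}
\end{subequations}
The last source term can be written as
\begin{equation}\label{source}
(\nabla\times\bw)\cdot\nabla U=(\nabla\times\bw)_3U_z+J\,rU_r,\qquad rU_r=(\nabla\times K\bw)_3-2U .
\end{equation}
For the Navier-Stokes equations $U=G$, and \eqref{source} reduces to $(U^2)_z$. The filter destroys this cancellation and leaves a term that is quadratic in first derivatives.

We now recall the results closest to ours. Without symmetry, global regularity is due to Lions \cite{Lions} for $K=I$ and $s\ge5/4$, and to Foias, Holm and Titi \cite{FHT} for $s=\beta=1$. Olson and Titi \cite{OT} treated the two-parameter family on the torus, in a range bounded by the line $2s+\beta=5/2$. Gan, Lin and Tong \cite{GLT} treated $\beta=1$ and $3/4\le s<1$. Global results for the inviscid $\alpha$-model and for second grade fluids with axial symmetry were obtained in \cite{BR,JNTX}. They assume that the swirl vanishes, so that \eqref{Oeq} has no source.

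For the unforced axi-symmetric Navier-Stokes equations, \eqref{max} is exactly critical and the regularity problem is open; see \cite{CIV}. Chen, Fang and Zhang \cite{CFZ} derived regularity criteria from $L^2$ estimates for the pair $(J,\Omega)$, and we use the same pair. Lei and Zhang \cite{LZ} proved regularity under the assumption $|\Gamma|\le C|\ln r|^{-2}$ near the axis. Wei \cite{Wei} lowered the exponent to $3/2$, and Palasek \cite{Pal} recently reached the exponent $5/4$; see also \cite{Zhou}. In case (ii) we borrow from \cite{LZ,Wei} the logarithmic Hardy inequality, a cutoff radius that depends on the solution, and the unequal treatment of $J$ and $\Omega$. Our exponent is the same as in \cite{Pal}, and we claim no new criterion for the Navier-Stokes equations.

The models of Hou, Liu and Wang \cite{HLW} multiply the convection terms in the transformed axi-symmetric equations by a constant $\epsilon$, and are proved there to be globally regular for $20/19<\epsilon<2$. The equations \eqref{model} are of a different kind. They are defined without symmetry, are invariant under all rigid motions, and keep the usual balance between convection and stretching in \eqref{vort}.

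\section{Proof of the main result}\label{proof}
We use three classical forms of the Hardy inequality. The first is in \cite{HLP}. The other two follow by applying the planar inequalities of \cite{Herbst} and \cite{Leray} on each horizontal plane.

\begin{lem}
For a measurable $h\ge0$ on $(0,\infty)$,
\begin{equation}\label{h1}
\int_0^\infty\Big(\int_\rho^\infty h(y)\,dy\Big)^2\rho\,d\rho\le\int_0^\infty(\rho h)^2\rho\,d\rho .
\end{equation}
For $f$ on $\R^3$, not necessarily axi-symmetric,
\begin{align}
\|r^{-a}f\|&\le C_a\|\Lambda^af\|,\qquad 0\le a<1,\label{h2}\\
\Big\|\frac f{r\ln(e+1/r)}\Big\|&\le C\|f\|_{H^1}.\label{h3}
\end{align}
\end{lem}

The next lemma gives the coercivity of $\mathcal L$, and extends the elliptic estimate of \cite{HLL} to the filtered Biot-Savart law. It does not use the evolution equation.

\begin{lem}\label{elliptic}
For a real axi-symmetric scalar $f$ and $a\ge0$,
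\begin{align}
\|f\|_{H^a}&\le C\|x_1f\|_{H^{a+1}},\label{divide}\\
\int f\,\mathcal Lf\,dx&\ge\|\Lambda^sf\|^2\qquad\text{if }x_1f\in H^3.\label{coercive}
\end{align}
Let $K$ be given by \eqref{filter} with any finite positive measure, and suppose that $k(\lambda)\le A(1+\lambda)^{-2\beta}$. Then for $\bu=K\bv$, with $C$ independent of the measure,
\begin{equation}\label{ell}
\begin{gathered}
\|\nabla V\|_{H^{a+2\beta}}\le CA\|\Omega\|_{H^a},\qquad \|U_z\|_{H^{a+2\beta}}\le CA\|J\|_{H^a},\\
\|U\|\le CA\|G\|.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Taking the angular derivative of $x_1f$ shows that $f\in L^2$ when $x_1f\in H^1$. Write $\rho=\sqrt{\xi_1^2+\xi_2^2}$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Then $\hat f$ depends only on $(\rho,\xi_3)$, and
\[
\widehat{x_1f}=i\frac{\xi_1}\rho\partial_\rho\hat f .
\]
For almost every $\xi_3$ we have $|\hat f|\le\int_\rho^\infty|\partial_\rho\hat f|$. The weight $\langle\xi\rangle^a$ is nondecreasing in $\rho$, so it can be moved inside this integral. Now \eqref{h1} gives \eqref{divide}.

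Suppose next that $\widehat{x_1g}=m(\rho,\xi_3)\widehat{x_1f}$, and set $H=\hat g-m\hat f$. Since $\partial_\rho\hat g=m\,\partial_\rho\hat f$,
\begin{equation}\label{H}
\partial_\rho H=-(\partial_\rho m)\hat f .
\end{equation}
In each application below, $H\in L^2(\rho\,d\rho)$ for almost every $\xi_3$.

For $g=\mathcal Lf$ we have $m=|\xi|^{2s}$ and $\partial_\rho m=2s\rho|\xi|^{-2\sigma}$. As $|\xi|^{2\sigma}$ is nondecreasing in $\rho$, an integration by parts gives
\[
\operatorname{Re}\int_{\rho_0}^{R}H\bar{\hat f}\rho\,d\rho=-\frac1{4s}\int_{\rho_0}^R|\xi|^{2\sigma}\partial_\rho|H|^2d\rho\ge-\frac1{4s}|\xi|^{2\sigma}|H|^2\Big|_{\rho=R}.
\]
Since $2\sigma\le1$, the right side tends to zero along a sequence $R\to\infty$. Letting $\rho_0\to0$ and integrating in $\xi_3$, we obtain \eqref{coercive}.

Equation \eqref{H} also gives $|H|\le\int_\rho^\infty|\partial_\rho m||\hat f|$. By \eqref{h1}, every weight $\varphi\ge0$ that is nondecreasing in $\rho$ satisfies
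\begin{equation}\label{multiplier}
\|\varphi\hat g\|\le2\big\|\varphi\,(|m|+\rho|\partial_\rho m|)\hat f\big\| .
\end{equation}
We apply this to the identities
\[
x_1V=-\partial_z(-\Delta)^{-1}K(x_1\Omega),\qquad x_1U_z=-K(x_1J),\qquad x_1U=K(x_1G),
\]
with $\varphi=|\xi|\langle\xi\rangle^{a+2\beta}$, $\langle\xi\rangle^{a+2\beta}$ and $1$, respectively. By \eqref{filter}, $\lambda|k'(\lambda)|\le Ck(\lambda/2)$. Hence $|m|+\rho|\partial_\rho m|$ is at most $CA|\xi|^{-1}\langle\xi\rangle^{-2\beta}$ for the first identity and at most $CA\langle\xi\rangle^{-2\beta}$ for the other two. This proves \eqref{ell}.
\end{proof}

Since $s+2\beta\ge1$, Lemma \ref{elliptic} and the Sobolev inequality give
\begin{equation}\label{Vinf}
\|V\|_{L^\infty}\le C\|\nabla V\|_{H^1}\le C\|\Omega\|_{H^s}.
\end{equation}

We turn to the {\em a priori} estimates for the swirl.

\begin{lem}\label{apriori}
The maximum principle \eqref{max} holds. Moreover,
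\begin{gather}
|e^{\tau\Delta}\bw|\le\|\Gamma_0\|_{L^\infty}\,\tau^{-a}r^{2a-1},\qquad \tau>0,\quad 0\le a\le1,\label{heat}\\
\sup_{t<T}\|\bw\|^2+\int_0^T\|\bw\|_{H^s}^2dt\le C.\label{wHs}
\end{gather}
\end{lem}

\begin{proof}
We begin with a comparison principle. If $A,B\ge0$ and $v^\theta\le A/r+B$ everywhere, then
\begin{equation}\label{compare}
(e^{\tau\Delta}\bw)\cdot\be_\theta\le\frac Ar\big(1-e^{-r^2/(4\tau)}\big)+B .
\end{equation}
Indeed, the second Cartesian component of $\bw$ is odd in $x_1$, and is at most $Ax_1/r^2+B$ for $x_1>0$. On odd functions, $e^{\tau\Delta}$ acts as the Dirichlet heat semigroup of this half space. That semigroup preserves order, maps $B$ to a function at most $B$, and maps $x_1/r^2$ to $(1-e^{-r^2/(4\tau)})x_1/r^2$. Evaluating at $(r,0,z)$ gives \eqref{compare}.

Fix $T'<T$, let $A=\|\Gamma_0\|_{L^\infty}$, and take $\lambda>\sup_{t\le T'}\|V\|_{L^\infty}$. By \eqref{swirl}, the function $Z=e^{-\lambda t}(v^\theta-A/r)$ satisfies
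\begin{equation}\label{Z}
Z_t+\bu\cdot\nabla Z+(\lambda+V)Z=-e^{-\lambda t}(\Lambda^{2s}\bw)\cdot\be_\theta .
\end{equation}
On $[0,T']$, $v^\theta$ tends to zero uniformly as $r\to0$ or $|x|\to\infty$. If $Z$ is positive somewhere, it therefore attains a positive maximum at a point with $r>0$ and $t>0$. The left side of \eqref{Z} is positive there. On the other hand, \eqref{compare} with $B=e^{\lambda t}\max Z$ gives $(\bw-e^{\tau\Delta}\bw)\cdot\be_\theta\ge0$ at that point, for every $\tau>0$. We have
\[
\Lambda^{2s}=c_s\int_0^\infty\frac{I-e^{\tau\Delta}}{\tau^{1+s}}d\tau\quad(s<1),\qquad \Lambda^2=\lim_{\tau\to0}\frac{I-e^{\tau\Delta}}\tau,
\]
with $c_s>0$. So the right side of \eqref{Z} is nonpositive, a contradiction. The same argument applies to $-v^\theta$, which proves \eqref{max}. Then \eqref{heat} follows from \eqref{compare} with $B=0$, applied to $\pm v^\theta$, and from $1-e^{-y}\le y^a$.

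Finally we multiply \eqref{swirl} by $v^\theta$ and use \eqref{max}:
\[
\frac12\frac d{dt}\|\bw\|^2+\|\Lambda^s\bw\|^2=-\int V|\bw|^2dx\le A\|r^{-\sigma}V\|\,\|r^{-s}\bw\| .
\]
By \eqref{h2} and \eqref{divide}, $\|r^{-\sigma}V\|\le C\|\bu\|_{H^{1+\sigma}}$. Also $\|r^{-s}\bw\|\le C\|\Lambda^s\bw\|$. This is \eqref{h2} if $s<1$, and follows from $|\bw|/r\le|\nabla\bw|$ if $s=1$. Young's inequality and \eqref{ape} now give \eqref{wHs}.
\end{proof}

The following lemma is the main estimate in case (i). The functions $F$, $f$ and $g$ need not be axi-symmetric, and the indices refer to Cartesian components.

\begin{lem}\label{key}
In case (i), for all $1\le i,j\le3$,
\begin{equation}\label{key1}
\Big|\int Fg\,\partial_iw_j\,dx\Big|\le C\|\bw\|_{H^s}^\beta\|F\|_{H^{2\beta+(1-\beta)s}}\|g\|_{H^s}.
\end{equation}
Moreover, there is $b\in(0,s)$ such that
\begin{equation}\label{key2}
\int|U||fg|\,dx+\Big|\int fg\,\partial_i(K\bw)_j\,dx\Big|\le C\|f\|_{H^b}\|g\|_{H^b}.
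\end{equation}
\end{lem}

\begin{proof}
Let $B(F,g)$ be the integral in \eqref{key1}, and let $0<\epsilon<1/2$. We integrate by parts, use $|\bw|\le Cr^{-(1-\epsilon)}r^{-\epsilon}$, and apply \eqref{h2}:
\[
\begin{split}
|B(F,g)|&\le C\|r^{\epsilon-1}F\|\|r^{-\epsilon}\nabla g\|+C\|r^{\epsilon-1}g\|\|r^{-\epsilon}\nabla F\|\\
&\le C\|F\|_{H^{1+\epsilon}}\|g\|_{H^{1+\epsilon}}.
\end{split}
\]
Since multiplication by a function in $H^{3/2+\epsilon}$ is bounded on $H^\sigma$, we also have
\[
|B(F,g)|\le\|\nabla\bw\|_{H^{-\sigma}}\|Fg\|_{H^\sigma}\le C\|\bw\|_{H^s}\|F\|_{H^{3/2+\epsilon}}\|g\|_{H^\sigma}.
\]
Complex interpolation of the bilinear form $B$, with weight $\beta$ on the second bound \cite[Theorem 4.4.1]{BL}, gives
\[
|B(F,g)|\le C\|\bw\|_{H^s}^\beta\|F\|_{H^{1+\beta/2+\epsilon}}\|g\|_{H^{1-\beta s+(1-\beta)\epsilon}} .
\]
This implies \eqref{key1} provided that
\[
\epsilon\le\frac\beta2-\sigma+\beta\sigma,\qquad (1-\beta)\epsilon\le\beta s-\sigma .
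\]
The first right side is positive, because $\beta>0$ and $0\le\sigma\le\beta/2$. The second condition holds if $\beta=1$, since $s\ge\sigma$. If $\beta<1$, then $s>1/2$, and so $\beta s>\beta/2\ge\sigma$. Hence both conditions hold for small $\epsilon$.

For \eqref{key2}, note that \eqref{filter} implies
\begin{equation}\label{mass}
\mu([0,\tau])\le e\,k(\tau^{-1/2}).
\end{equation}
The right side is at most $C\tau^\beta$, so $\int\tau^{-a}d\mu<\infty$ for $0\le a<\beta$. Fix $a\in(\sigma,\beta)$ and put $b=1-a\in(0,s)$. Integrating \eqref{heat} against $\mu$ gives the subcritical bound $|U|\le Cr^{-2b}$. The first term in \eqref{key2} is then controlled by \eqref{h2}.

For the second term, let $B_\tau(f,g)=\int fg\,\partial_i(e^{\tau\Delta}\bw)_j\,dx$. By \eqref{heat} with exponent $1/2$,
\[
\|\nabla e^{\tau\Delta}\bw\|_{L^\infty}\le C\tau^{-1/2}\|e^{\tau\Delta/2}\bw\|_{L^\infty}\le C\tau^{-1},
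\]
so $|B_\tau(f,g)|\le C\tau^{-1}\|f\|\|g\|$. Integration by parts, \eqref{heat} with exponent $\epsilon$, and \eqref{h2} give $|B_\tau(f,g)|\le C\tau^{-\epsilon}\|f\|_{H^1}\|g\|_{H^1}$. Interpolating, we find
\[
|B_\tau(f,g)|\le C\tau^{-a-\epsilon b}\|f\|_{H^b}\|g\|_{H^b}.
\]
We choose $\epsilon$ with $a+\epsilon b<\beta$ and integrate against $\mu$.
\end{proof}

In case (ii) we have to keep track of the logarithmic losses in the Hardy inequality.

\begin{lem}\label{loglem}
Let $X\ge e$ and $L=\ln X$. Suppose that $r^2|h|\le C_0$ and $\|h\|\le C_0X$. Then, with $C$ depending only on $C_0$,
\begin{equation}\label{log1}
\int(|h|+r^2h^2)f^2dx\le CL^2\|f\|_{H^1}^2 .
\end{equation}
If $f\in H^2$ is axi-symmetric, then also
\begin{equation}\label{log2}
\int r^2h^2|\nabla f|^2dx\le CL\|\nabla f\|_{H^1}^2 .
\end{equation}
\end{lem}

\begin{proof}
Note that $r^2h^2\le C_0|h|\le C_0^2r^{-2}$. Put $r_1=X^{-4}$. By H\"older's inequality and \eqref{h2} with $a=1/2$,
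\begin{equation}\label{inner}
\int_{r<r_1}|h|f^2dx\le\|h\|\,\|f\|_{L^2(r<r_1)}^{1/2}\|f\|_{L^6}^{3/2}\le CXr_1^{1/4}\|f\|_{H^1}^2=C\|f\|_{H^1}^2 .
\end{equation}
For $r\ge r_1$ we have $\ln(e+1/r)\le CL$, so \eqref{h3} completes the proof of \eqref{log1}.

In \eqref{log2}, the contribution of $f_r$ is controlled by $|f_r|/r\le|\nabla^2f|$. The contribution of $f_z$ from the regions $r<r_1$ and $r>1$ is at most $C\|f_z\|_{H^1}^2$, by \eqref{inner} and $r^2h^2\le C_0^2r^{-2}$. Next, $\int_0^\infty\xi_3^2|\xi|^{-4}\rho\,d\rho=1/2$. Hence the Cauchy-Schwarz inequality in $(\xi_1,\xi_2)$ and Plancherel's theorem in $z$ give
\[
\sup_r\int|f_z(r,z)|^2dz\le C\|\Delta f\|^2 .
\]
The region $r_1\le r\le1$ therefore contributes at most $C\ln(1/r_1)\|\Delta f\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that
\begin{equation}\label{JO}
\sup_{t<T}\big(\|J\|^2+\|\Omega\|^2\big)+\int_0^T\big(\|J\|_{H^s}^2+\|\Omega\|_{H^s}^2\big)dt\le C .
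\end{equation}
Multiply \eqref{Jeq} by $J$ and \eqref{Oeq} by $\Omega$. The convection terms integrate to zero, and \eqref{coercive} gives
\begin{subequations}\label{JOenergy}
\begin{align}
\frac12\frac d{dt}\|J\|^2+\|\Lambda^sJ\|^2&\le I_1:=\int J\,(\nabla\times\bw)\cdot\nabla V\,dx,\\
\frac12\frac d{dt}\|\Omega\|^2+\|\Lambda^s\Omega\|^2&\le I_2:=\int\Omega\,(\nabla\times\bw)\cdot\nabla U\,dx.
\end{align}
\end{subequations}

\smallskip
{\em Proof of \eqref{JO} in case (i).}
Write $W=(J,\Omega)$. By \eqref{ell} and interpolation,
\[
\|\nabla V\|_{H^{2\beta+(1-\beta)s}}+\|U_z\|_{H^{2\beta+(1-\beta)s}}\le C\|W\|^\beta\|W\|_{H^s}^{1-\beta}.
\]
We split $I_2$ according to \eqref{source}. Then \eqref{key1} applies to $I_1$ and to $\int\Omega(\nabla\times\bw)_3U_z\,dx$, while \eqref{key2} applies to $\int\Omega J\,rU_r\,dx$. This gives
\begin{equation}\label{form}
|I_1|+|I_2|\le C\big(\|\bw\|_{H^s}\|W\|\big)^\beta\|W\|_{H^s}^{2-\beta}+C\|W\|_{H^b}^2 .
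\end{equation}
Since $\beta>0$ and $b<s$, Young's inequality yields
\[
\frac d{dt}\|W\|^2+\|W\|_{H^s}^2\le C\big(1+\|\bw\|_{H^s}^2\big)\|W\|^2 .
\]
The coefficient on the right is integrable by \eqref{wHs}, and \eqref{JO} follows.

\smallskip
{\em Proof of \eqref{JO} in case (ii).}
Fix $T'<T$ and set
\[
X_J=\sup_{t\le T'}\|J\|^2+\int_0^{T'}\|J\|_{H^1}^2dt .
\]
Define $X_\Omega$ in the same way, and put $X=e+X_J+X_\Omega$ and $L=\ln X$. The constants below do not depend on $T'$.

By \eqref{Geq} and \eqref{coercive}, $\frac d{dt}\|G\|\le2\|V\|_{L^\infty}\|G\|$. Since $|G|\le|\nabla\bw|$, the estimates \eqref{Vinf} and \eqref{wHs} imply
\begin{equation}\label{Gbound}
\sup_{t\le T'}\|G\|\le C+C\int_0^{T'}\|\Omega\|_{H^1}\|\bw\|_{H^1}dt\le CX^{1/2}.
\end{equation}
Thus Lemma \ref{loglem} applies to $h=G$, for which $r|h|=|\bw|$.

Let $\tau_1=X^{-1/6}$. We write $\bu=\bu^\sharp+\bu^\flat$, where $\bu^\sharp$ and $\bu^\flat$ are obtained by restricting $\mu$ in \eqref{filter} to $[0,\tau_1]$ and to $(\tau_1,\infty)$. We split $U$ and $V$ accordingly. By \eqref{mass},
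\[
\delta:=\mu([0,\tau_1])\le CL^{-\gamma}.
\]
The symbol that defines $\bu^\sharp$ is at most $\delta$. So \eqref{ell} and \eqref{heat} give
\begin{equation}\label{sharp}
\begin{gathered}
\|\nabla V^\sharp\|_{H^1}\le C\delta\|\Omega\|_{H^1},\qquad \|U^\sharp_z\|_{H^1}\le C\delta\|J\|_{H^1},\\
\|U^\sharp\|\le C\delta X^{1/2},\qquad r^2|U^\sharp|\le C\delta .
\end{gathered}
\end{equation}
The symbol that defines $\bu^\flat$ is at most $\min(k(|\xi|),e^{-\tau_1|\xi|^2})$. Hence, by \eqref{divide} and \eqref{ape},
\begin{equation}\label{flat}
\|V^\flat\|_{H^2}+\|U^\flat\|_{H^2}\le C\|\bu^\flat\|_{H^3}\le C\tau_1^{-3/2}=CX^{1/4}.
\end{equation}

An integration by parts gives $I_1=\int\bw\cdot(\nabla J\times\nabla V)\,dx$. By \eqref{log2}, \eqref{sharp} and \eqref{flat},
\begin{equation}\label{I1}
|I_1|\le CL^{1/2}\big(\delta\|\Omega\|_{H^1}+X^{1/4}\big)\|\nabla J\| .
\end{equation}
In the same way, $U^\flat$ contributes at most $CL^{1/2}X^{1/4}\|\nabla\Omega\|$ to $I_2$. The contribution of $U^\sharp$ vanishes if $\delta=0$. Otherwise we split it as in \eqref{source} and integrate by parts. Using \eqref{log1} with $h=G$, we get
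\[
\Big|\int\Omega(\nabla\times\bw)_3U^\sharp_z\,dx\Big|\le\|\bw\Omega\|\|\nabla U^\sharp_z\|+\|\bw U^\sharp_z\|\|\nabla\Omega\|\le C\delta L\|J\|_{H^1}\|\Omega\|_{H^1}.
\]
Using \eqref{log1} with $h=U^\sharp/\delta$, which is allowed by \eqref{sharp}, we get
\[
\Big|\int\Omega J\,rU^\sharp_r\,dx\Big|=\Big|\int U^\sharp\big(2\Omega J+r\partial_r(\Omega J)\big)dx\Big|\le C\delta L^2\|J\|_{H^1}\|\Omega\|_{H^1}.
\]
Altogether,
\begin{equation}\label{I2}
|I_2|\le C\big(\delta L^2\|J\|_{H^1}+L^{1/2}X^{1/4}\big)\|\Omega\|_{H^1}.
\end{equation}

We insert \eqref{I1} and \eqref{I2} in \eqref{JOenergy}, and apply the inequalities of Young and Gronwall to each equation separately. The result is
\[
X_J\le C\delta^2L\,X_\Omega+CLX^{1/2},\qquad X_\Omega\le C\delta^2L^4X_J+CLX^{1/2}.
\]
Since $\delta\le\min(1,CL^{-\gamma})$, it follows that
\[
X_\Omega\le C_1L^{5-4\gamma}X_\Omega+CL^5X^{1/2}.
\]
If $C_1L^{5-4\gamma}>1/2$, then $L\le C$, because $\gamma>5/4$. Otherwise we absorb the first term and obtain $X\le CX^{1/2}\ln^6X$. In either case $X\le C$. Letting $T'\to T$ proves \eqref{JO}.

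\smallskip
{\em The vorticity estimate.}
It remains to deduce \eqref{criterion}. Multiply \eqref{vort} by $\omega$. Since $\be_\theta\cdot\nabla\bb=V\be_\theta$,
\begin{equation}\label{enstrophy}
\frac12\frac d{dt}\|\omega\|^2+\|\Lambda^s\omega\|^2=\int V(\omega^\theta)^2dx+I_3+I_4,
\end{equation}
where
\[
I_3=\int\big((\nabla\times\bw)\cdot\nabla\bb\big)\cdot\omega\,dx,\qquad I_4=\int(\omega\cdot\nabla K\bw)\cdot\omega\,dx .
\]
By \eqref{param}, $\|\nabla\bb\|_{H^{a+2\beta}}\le C\|\omega\|_{H^a}$ for $a\ge0$. In case (i), Lemma \ref{key} therefore gives the bound \eqref{form} for $|I_3|+|I_4|$, with $\omega$ in place of $W$.

In case (ii), we have $|\bw|^4=\Gamma^2G^2$. Hence \eqref{max}, \eqref{Gbound} and \eqref{JO} show that $\|K\bw\|_{L^4}\le\|\bw\|_{L^4}\le C$. Integrating by parts, we obtain
\[
|I_3|+|I_4|\le C\big(\|\omega\|_{L^4}+\|\nabla\bb\|_{L^4}\big)\|\omega\|_{H^1}\le C\|\omega\|^{1/4}\|\omega\|_{H^1}^{7/4}.
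\]

In both cases, \eqref{enstrophy} and Young's inequality give
\[
\frac d{dt}\|\omega\|^2+\|\omega\|_{H^s}^2\le C\big(1+\|V\|_{L^\infty}+\|\bw\|_{H^s}^2\big)\|\omega\|^2 .
\]
The coefficient on the right is integrable on $(0,T)$ by \eqref{Vinf}, \eqref{JO} and \eqref{wHs}. This proves \eqref{criterion}, which contradicts $T<\infty$.
\end{proof}

\begin{remark}
The bound \eqref{max} is subcritical for all $\beta>1-s$, whereas our proof of \eqref{wHs} requires $\beta\ge2(1-s)$. For $s=1$ no filter of positive order is lost. For $s<1$, the range $1-s<\beta<2(1-s)$ is not treated here. We do not claim that the exponent $5/4$ in (ii) is optimal.
\end{remark}

\end{document}
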